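\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\theenumi{\alph{enumi}}

\newcommand{\V}{\mathbb V}
\newcommand{\C}{\mathbb C}
\newcommand{\Pre}{\mathsf{PreOrd}}
\newcommand{\Par}{\mathsf{ParOrd}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\ty}[1]{\mathbf{#1}}

\begin{document}

\title[Descent and Galois theory of internal preorders]{Descent and Galois theory of internal preorders in locally finite varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Internal preorders, effective descent, Galois theory, monotone-light factorization system, Taylor term, congruence identity, tame congruence theory}
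\subjclass[2020]{18E50, 18F20, 18A32, 08B05, 08A30, 06F99}

\begin{abstract}
Let $\Pre(\V)$ be the category of internal preorders in a locally finite variety $\V$, with the Galois structure given by the reflection onto internal partial orders. We prove that every descent morphism in $\Pre(\V)$ is effective if and only if $\V$ satisfies a nontrivial congruence identity, and that every covering is trivial if and only if $\V$ has a Taylor term. More precisely, a prime quotient of a finite algebra defines a covering exactly when it has the unary type of tame congruence theory. The reflection induces a monotone-light factorization system if and only if the free algebras on disjoint unions of three-element chains are partially ordered, and in that case no other type occurs in $\V$. This answers a question of Facchini, Finocchiaro and Gran for all locally finite varieties. We also show that, in contrast with the case of sets, an effective descent morphism need not be surjective on comparable pairs.
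\end{abstract}

\maketitle

\section*{Introduction}

For an exact category $\C$, Facchini, Finocchiaro and Gran \cite{FFG} studied the reflection
\begin{equation}\label{adj}
\xymatrix@=30pt{ \Pre(\C)\, \ar@<1ex>[r]_-{^{\perp}}^-{F} & \,\Par(\C) \ar@<1ex>[l] }
\end{equation}
that divides an internal preorder $\le$ by the equivalence relation ${\sim}={\le}\cap{\ge}$. They proved that it has stable units, so that it gives an admissible Galois structure in the sense of Janelidze \cite{J}. When $\C$ is a variety, a morphism $f\colon A\to B$ is a \emph{trivial covering} if it maps each $\sim$-class of $A$ bijectively onto a $\sim$-class of $B$. It is a \emph{covering} if its pullback along some effective descent morphism is a trivial covering.

For $\C=\mathsf{Set}$, the coverings are the maps with partially ordered fibres, and they form the right class of a monotone-light factorization system in the sense of \cite{CJKP}. This is proved in \cite[Section 2]{FFG}, where the authors ask for conditions on $\C$ under which it remains true. Their proof rests on a theorem of Janelidze and Sobral \cite{JS}: a map of preordered sets is an effective descent morphism if and only if every chain $b_0\le b_1\le b_2$ lifts along it.

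In a variety this lifting property is still sufficient, but it is no longer necessary. In Example \ref{exotic} we give an effective descent morphism onto a three-element algebra that does not even lift all pairs $b_0\le b_1$. So the descent theory of $\Pre(\V)$ depends on the identities of $\V$, and it has to be understood before one can compute coverings.

We answer both questions, on descent and on coverings, in terms of the five types $\ty1,\dots,\ty5$ that Hobby and McKenzie \cite{HM} attach to the prime quotients $\alpha\prec\beta$ of congruences of finite algebras. Let $\V$ be a locally finite variety.
\begin{enumerate}
\item \emph{Every descent morphism in $\Pre(\V)$ is effective if and only if $\V$ satisfies a nontrivial congruence identity}, that is, omits the types $\ty1$ and $\ty5$ (Theorem \ref{descent}).
\item \emph{Every covering in $\Pre(\V)$ is trivial if and only if $\V$ has a Taylor term}, that is, omits the type $\ty1$ (Theorem \ref{taylor}). In fact, for a prime quotient $\alpha\prec\beta$ of a finite algebra $A$, the morphism $(A,\alpha)\to(A,\beta)$ is a covering if and only if the quotient has type $\ty1$ (Theorem \ref{prime}).
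\item \emph{The reflection \eqref{adj} induces a monotone-light factorization system if and only if the free algebra on countably many disjoint three-element chains is partially ordered.} In this case $\V$ omits the types $\ty2,\ty3,\ty4,\ty5$ (Theorem \ref{ML}).
\end{enumerate}
One earlier result belongs to this list. Every internal preorder is symmetric if and only if $\V$ is $n$-permutable for some $n$ (see \cite{MFRV}), that is, omits the types $\ty1,\ty4,\ty5$ \cite[Theorem 9.14]{HM}. Statements (a) and (b) show that two larger classes of the Hobby--McKenzie classification are also defined by properties of the category $\Pre(\V)$. For instance, preordered semilattices and preordered distributive lattices have only trivial coverings, and descent is always effective for the latter but not for the former. Neither has a monotone-light factorization system.

Some implications need no finiteness assumption. The ``only if'' parts of (a) and (b) and the ``if'' part of (c) hold in every variety, and descent is always effective in a congruence modular variety. On the other hand, (b) fails without local finiteness (Example \ref{examples}).

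The closest work on descent is \cite{JS} and the thesis of Le Creurer \cite{LC}, which gives sufficient conditions of chain-lifting type for internal categories. Monotone-light factorizations have been constructed from suitable effective descent morphisms in \cite{CJKP}, by Xarez for internal categories \cite{X}, and by Gran and Michel for preordered groups \cite{GM}, whose preorders are in general not internal to the category of groups. From universal algebra we use, besides \cite{HM}, a theorem of Gyenizse, Mar\'oti and Z\'adori on compatible digraphs \cite{GMZ} and one of Lipparini on modular varieties \cite{L}. We also borrow ideas from \cite{DKS,KK1,U}, which are indicated where they occur.

\section{Descent for internal preorders in a variety.}

Let $\V$ be a variety of finitary algebras. An object of $\Pre(\V)$ is an algebra with a compatible preorder, and a morphism is a monotone homomorphism. Pullbacks are computed as for preordered sets. We write $R^*$ for the transitive closure of a relation $R$; it is compatible whenever $R$ is reflexive and compatible. The least and the largest congruence are denoted by $\Delta$ and $\nabla$.

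For a poset $G$, let $\Fr(G)$ be the free algebra on the set $G$, with the least compatible preorder extending the order of $G$. This preorder is the reflexive transitive closure of the \emph{elementary steps}
\[
k(g,\bar g)\le k(g',\bar g),
\]
where $k$ is a term, $g<g'$ in $G$, and $\bar g$ is a tuple of generators.

Given a morphism $p\colon E\to B$, we call a pair or a triple in $B$ \emph{liftable} if it is the image of a chain $e_0\le e_1$ or $e_0\le e_1\le e_2$. The liftable pairs and triples form subalgebras $S_1\subseteq B^2$ and $S_2\subseteq B^3$. Note that
\[
(a,b)\in S_1\iff (a,a,b)\in S_2\iff (a,b,b)\in S_2 .
\]

Suppose that $p$ is surjective, and let $f\colon X\to B$ be a homomorphism. A reflexive compatible relation $R\subseteq f^{-1}(S_1)$ on $X$ is \emph{locally transitive} if $u\mathrel R v\mathrel R w$ and $(fu,fv,fw)\in S_2$ imply $u\mathrel R w$. Starting from any reflexive compatible $R_0\subseteq f^{-1}(S_1)$, put
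\begin{equation}\label{closure}
R_{i+1}=\{(u,w)\mid u\mathrel{R_i}v\mathrel{R_i}w \text{ and } (fu,fv,fw)\in S_2\text{ for some }v\}.
\end{equation}
These relations are compatible and form an increasing sequence, whose union is locally transitive.

We use freely the following facts from \cite{JST}. The descent morphisms are the pullback-stable regular epimorphisms. Effective descent morphisms are stable under pullback and composition, and in an exact category they are the regular epimorphisms. The next proposition is obtained by the method of \cite{JS}.

\begin{proposition}\label{criterion}
A morphism $p\colon E\to B$ in $\Pre(\V)$ is a descent morphism if and only if
\begin{itemize}
\item[(D1)] $p$ is surjective and, for every morphism $f\colon X\to B$, the preorder of $X$ is the transitive closure of ${\le}\cap f^{-1}(S_1)$.
\end{itemize}
It is an effective descent morphism if and only if, in addition,
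\begin{itemize}
\item[(D2)] $R^*\cap f^{-1}(S_1)=R$ for every homomorphism $f\colon X\to B$ and every locally transitive relation $R$ on $X$.
\end{itemize}
\end{proposition}

\begin{proof}
A morphism is a regular epimorphism precisely when it is surjective and its liftable pairs generate the preorder of its codomain. The liftable pairs for the pullback of $p$ along $f$ are those in ${\le}\cap f^{-1}(S_1)$. This proves the first assertion.

Assume (D1). The category $\Pre(\V)$ is a full subcategory, closed under pullbacks, of the exact category of reflexive graphs in $\V$. In the latter, $p'\colon E\to(B,S_1)$ is a regular epimorphism with the same kernel pair as $p$. Hence descent data for $p$ are the same as reflexive graphs over $(B,S_1)$ whose pullback along $p'$ is a preorder.

Since every edge of $(B,S_1)$ lifts, this pullback is a relation if and only if the graph is a relation $R$. It is then transitive if and only if $R$ is locally transitive. The comparison functor sends $f\colon(X,\le)\to B$ to the relation ${\le}\cap f^{-1}(S_1)$. By (D1), the only preorder that can be sent to $R$ is $R^*$. So this functor is essentially surjective if and only if (D2) holds.
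\end{proof}

In particular, whether $p$ is an effective descent morphism depends only on $B$ and $S_2$, and it is one if all chains $b_0\le b_1\le b_2$ are liftable. Let $G$ be a disjoint union of three-element chains, one for each such chain in $B$. The evident morphism $\Fr(G)\to B$ is then an effective descent morphism, which we call the \emph{free cover} of $B$.

The following lemma will replace the lifting of chains in our arguments. A subset $D\subseteq B$ is \emph{$p$-convex} if $(b_0,b_1,b_2)\in S_2$ and $b_0,b_2\in D$ imply $b_1\in D$.

\begin{lemma}\label{convex}
If $p\colon E\to B$ is an effective descent morphism, then every $p$-convex subset $D$ of $B$ is a union of $\sim$-classes.
\end{lemma}

\begin{proof}
Let $a\in D$ and $b\sim a$. By (D1), there is a closed path $a=a_0,a_1,\dots,a_n=a$ through $b$ with all $(a_j,a_{j+1})\in S_1$. Let $X\subseteq B^{n+1}$ be the algebra of all paths $u=(u_0,\dots,u_n)$ in $S_1$, and put $f(u)=u_n$. Define
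\[
u\mathrel{R_0}v\iff (u_n,v_n)\in S_1\ \text{ and }\ (u_j,v_j,v_{j+1})\in S_2\text{ for all }j<n .
\]
This relation is reflexive and compatible. The stopped paths
\[
x^i=(a_0,\dots,a_{i-1},a_i,a_i,\dots,a_i)
\]
satisfy $x^i\mathrel{R_0}x^{i+1}$, and $f(x^0)=a=f(x^n)$. By (D2), the pair $(x^0,x^n)$ belongs to one of the relations $R_i$ of \eqref{closure}.

We claim that if $u\mathrel{R_i}v$, all entries of $u$ lie in $D$, and $v_n\in D$, then all entries of $v$ lie in $D$. For $i=0$, convexity gives $v_j\in D$ by downward induction on $j$. For the inductive step, let $u\mathrel{R_i}w\mathrel{R_i}v$ with $(u_n,w_n,v_n)\in S_2$. Then $w_n\in D$ by convexity, and we apply the induction hypothesis twice.

The claim, applied to $(x^0,x^n)$, gives $b\in D$.
\end{proof}

\subsection*{Taylor and Hobby--McKenzie varieties.}
A term $t$ is \emph{idempotent} if $t(x,\dots,x)=x$ holds in $\V$. A \emph{support function} assigns to each idempotent element $t$ of each free algebra $\Fr(Y)$ a nonempty finite subset $s(t)\subseteq Y$, naturally with respect to maps $Y\to Y'$. For semilattices, the set of variables that occur in $t$ is an example.

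The variety $\V$ is a \emph{Taylor variety} if it satisfies an idempotent Mal'tsev condition that fails in sets. It is a \emph{Hobby--McKenzie variety} if it satisfies one that fails in semilattices. In both cases the condition can be taken to be linear (\cite{T}, \cite[Lemmas 9.4 and 9.5]{HM}). By compactness, this means that
\begin{itemize}
\item $\V$ is a Taylor variety if and only if it has no support function whose values are singletons;
\item $\V$ is a Hobby--McKenzie variety if and only if it has no support function.
\end{itemize}
The Hobby--McKenzie varieties are exactly those whose congruence lattices satisfy a nontrivial lattice identity \cite{K,KK2}. A locally finite variety is Taylor if and only if it omits type $\ty1$, and Hobby--McKenzie if and only if it omits types $\ty1$ and $\ty5$ \cite[Theorems 9.6 and 9.8]{HM}.

The next observation is a form of the ``weak independence'' argument of \cite{DKS}.

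\begin{lemma}\label{weak}
Let $Q$ be a nontrivial idempotent algebra in a Hobby--McKenzie variety. Then $Q$ has a term operation $t$ that depends on its last variable and satisfies an identity $t(w_1,\dots,w_r,y)=x$, with all $w_i\in\{x,y\}$.
\end{lemma}

\begin{proof}
Let $s(t)$ be the nonempty set of variables on which $t$ depends in $Q$. This is not a support function. So there are a term $t$, a substitution $\pi$ of variables for variables, and $v\in s(t)$ such that the substituted term does not depend on $\pi(v)$. Set $\pi(v)$ equal to $y$ and all other variables equal to $x$. Up to the order of the variables, this gives the required identity.
\end{proof}

Assume now that $\V$ has a support function $s$. Let $\theta$ be the kernel of the homomorphism $\Fr(x,y)\to\Fr(x)$ that identifies the generators. The $\theta$-class $I$ of $x$ consists of the idempotent binary terms.

\begin{lemma}\label{tracking}
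Let $G$ be a poset and $p\colon\Fr(G)\to(\Fr(x,y),\theta)$ a morphism. To each $\tau\in p^{-1}(I)$ one can assign a nonempty set $\sigma(\tau)\subseteq G\times\{x,y\}$, which is a singleton if $s$ has singleton values, such that:
\begin{enumerate}
\item $s(p\tau)$ is the projection of $\sigma(\tau)$ to $\{x,y\}$;
\item for an elementary step $\tau\le\tau'$ along $g<g'$, we have $\sigma(\tau)=K\cup L$ and $\sigma(\tau')=K\cup L'$ for some $K$, some $L\subseteq\{g\}\times\{x,y\}$ and some $L'\subseteq\{g'\}\times\{x,y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x_g,y_g$ for the elements of $G\times\{x,y\}$. Let $\hat\tau$ be obtained from $\tau$ by replacing each generator $g$ by the term $p(g)(x_g,y_g)$. Erasing the indices turns $\hat\tau$ into $p(\tau)$. So $\hat\tau$ is idempotent, and $\sigma(\tau)=s(\hat\tau)$ satisfies (a).

Let $\tau=k(g,\bar g)$ and $\tau'=k(g',\bar g)$. Make the same replacement in $\bar g$, but put $p(g)(x',y')$ and $p(g')(x',y')$ in the first place, with new variables $x',y'$. The two resulting idempotent terms become equal when $x'$ and $y'$ are identified, since $p(g)\mathrel\theta p(g')$. Hence their supports have the same intersection $K$ with $G\times\{x,y\}$. Substituting $x_g,y_g$, respectively $x_{g'},y_{g'}$, for $x',y'$ gives (b).
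\end{proof}

\section{Effectiveness of descent and congruence identities.}

We begin with the implication that holds in every variety.

\begin{proposition}\label{necessity}
If $\V$ is not a Hobby--McKenzie variety, then some morphism in $\Pre(\V)$ is surjective on comparable pairs but is not an effective descent morphism.
\end{proposition}

\begin{proof}
Let $s$ be a support function. Let $G=\theta\times\{0,1\}$, ordered by $(e,0)<(e,1)$ only, and let $p\colon\Fr(G)\to(\Fr(x,y),\theta)$ send $((b_0,b_1),i)$ to $b_i$. Every pair in $\theta$ is liftable.

By Lemma \ref{tracking}(b), along an elementary step over $I$ an element of $\sigma(\tau)$ indexed by some $(e,0)$ can disappear but cannot appear. An element indexed by some $(e,1)$ can appear but cannot disappear. Thus $\tau_0\le\tau_1\le\tau_2$ implies $\sigma(\tau_1)\subseteq\sigma(\tau_0)\cup\sigma(\tau_2)$.

It follows that $\{b\in I\mid s(b)=\{x\}\}$ is $p$-convex. This set contains $x$ and not $y$, although $x\mathrel\theta y$. The result follows from Lemma \ref{convex}.
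\end{proof}

For the converse, consider reflexive compatible relations $R\subseteq T$ on an algebra $X$, and regard $T$ as a subalgebra of $X^2$. For $P=(u,v)$ put $P^-=(u,u)$ and $P^+=(v,v)$, and extend this notation to tuples of pairs. We say that $R$ is \emph{closed in $T$} if, for all terms $t$ and all tuples $\bar P,\bar Q$ in $T$,
\begin{equation}\label{M}
t(\bar P^-,\bar Q)\in R\ \text{ and }\ t(\bar P,\bar Q^+)\in R\quad\Longrightarrow\quad t(\bar P,\bar Q)\in R .
\end{equation}

A locally transitive relation is closed in $T=f^{-1}(S_1)$. Indeed, the three pairs in \eqref{M} have the form $(a,b)$, $(b,c)$ and $(a,c)$. The triple $(a,b,c)$ is obtained by applying $t$ to triples $(u,u,v)$ and $(u,v,v)$ with $(u,v)\in T$, so its image is liftable. To verify (D2), it therefore suffices to show that $R^*\cap T=R$ whenever $R$ is closed in $T$.

Let $R$ be closed in $T$. For $P,P'\in T$, write $P\sqsubseteq P'$ if $t(P,\bar Q)\in R$ implies $t(P',\bar Q)\in R$ for all terms $t$ and all tuples $\bar Q$ in $T$. This is a compatible preorder on $T$, and $R$ is an up-set for it. Let $\equiv$ be the congruence ${\sqsubseteq}\cap{\sqsupseteq}$, and let $\eta_1,\eta_2$ be the kernels of the two projections $T\to X$. We have
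\begin{equation}\label{expand}
P^-\sqsubseteq P\quad\text{and}\quad P^+\sqsubseteq P\qquad\text{for every }P\in R .
\end{equation}
For the first relation, note that $t(P,\bar Q^+)\in R$ by compatibility, and apply \eqref{M}. For the second, use $t(P,\bar Q^-)\in R$ and interchange the two groups of arguments in \eqref{M}.

We need two known results.
\begin{itemize}
\item In a Hobby--McKenzie variety, if $R$ is a reflexive compatible relation, $a\mathrel{R^*}b$ and $b\mathrel{R^*}a$, then $a$ and $b$ are joined by a path in $R\cap R^o$, where $R^o$ is the opposite relation \cite{GMZ}.
\item In a locally finite Hobby--McKenzie variety, no congruence lattice has a sublattice isomorphic to $\mathbf D_2$ \cite[Theorem 9.8]{HM}. This is the seven-element lattice with two atoms $\mu_1,\mu_2$ and three coatoms $\eta_1$, $\mu_1\vee\mu_2$, $\eta_2$, where $\mu_i<\eta_i$. It is the congruence lattice of the semilattice $\{0,1\}^2$.
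\end{itemize}

\begin{lemma}\label{classes}
Let $X$ be a finite idempotent algebra generating a Hobby--McKenzie variety, and let $R$ be closed in $T$. If $A$ is a $\sim$-class of the preorder $R^*$, then all elements of $T\cap A^2$ are $\equiv$-related. In particular, $T\cap A^2\subseteq R$.
\end{lemma}

\begin{proof}
First let $a\mathrel Rb\mathrel Ra$, and let $H$ be the subalgebra generated by $a$ and $b$. By idempotence, $H^2$ is generated by $\{a,b\}^2$, so $H^2\subseteq R$. We show that all elements of $H^2$ are $\equiv$-related. Define a relation $\lambda$ on $H$ by
\[
u\mathrel\lambda v\iff (c,u)\equiv(c,v)\ \text{ and }\ (u,c)\equiv(v,c)\quad\text{for all }c\in H .
\]
It is a congruence, by idempotence, and we have to prove that $\lambda=\nabla$.

If not, take a term $t$ for $H/\lambda$ as in Lemma \ref{weak}. Let $c,u,v\in H$, and let $\bar e$ be a tuple in $H$. Let $\bar w$ be the value of $(w_1,\dots,w_r)$ at $x=c$, $y=u$, and put $c'=t(\bar w,u)$, so that $c'\mathrel\lambda c$. Applying $t$ to the pairs $(w_i,e_i)$ and to the relation $(u,u)\sqsubseteq(u,v)$, we obtain the middle step in
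\[
(c,t(\bar e,u))\equiv(c',t(\bar e,u))\sqsubseteq(c',t(\bar e,v))\equiv(c,t(\bar e,v)).
\]
In the same way, $(u,u)\sqsubseteq(v,u)$ gives $(t(\bar e,u),c)\sqsubseteq(t(\bar e,v),c)$. We may interchange $u$ and $v$, so $t(\bar e,u)\mathrel\lambda t(\bar e,v)$. This contradicts the dependence of $t$ on its last variable.

Now $A$ is a subalgebra, and we restrict $\equiv$, $\eta_1$ and $\eta_2$ to the algebra $T\cap A^2$. Put $\mu_i=\eta_i\cap{\equiv}$ and $\varepsilon=\mu_1\vee\mu_2$. For $(a,b)\in R\cap R^o$ in $A$, the first part gives
\[
(a,a)\mathrel{\mu_1}(a,b)\mathrel{\eta_2}(b,b).
\]
By \cite{GMZ}, such pairs connect $A$. Every element of $T\cap A^2$ is $\eta_2$-related to a diagonal pair, so $\mu_1\vee\eta_2=\nabla$. Symmetrically, $\mu_2\vee\eta_1=\nabla$. Moreover, $\eta_1\wedge\eta_2=\Delta$ and $\eta_i\wedge\varepsilon=\mu_i$.

Suppose that $\varepsilon\ne\nabla$. The two join relations show that neither $\eta_i$ is below $\varepsilon$. If $\mu_1=\Delta$, then $\eta_2=\nabla$ and $\eta_1=\Delta\le\varepsilon$, which we have just excluded. So $\mu_1\ne\Delta$, and likewise $\mu_2\neq\Delta$. Then $\Delta,\mu_1,\mu_2,\eta_1,\eta_2,\varepsilon,\nabla$ form a copy of $\mathbf D_2$, which is impossible. Hence $\varepsilon=\nabla$, as required.
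\end{proof}

\begin{proposition}\label{finite}
Let $X$ be a finite idempotent algebra generating a Hobby--McKenzie variety. If $R$ is closed in $T$, then $R^*\cap T=R$.
\end{proposition}

\begin{proof}
Write $\le$ for $R^*$. Suppose that the statement fails, and choose $m=(x,z)$ in $(R^*\cap T)\setminus R$ such that the interval $J=\{w\mid x\le w\le z\}$ is as small as possible. It is a subalgebra. Let $A$ and $C$ be the $\sim$-classes of $x$ and $z$; they are distinct by Lemma \ref{classes}. By minimality,
\begin{equation}\label{minimal}
\text{every pair in }R^*\cap T\cap J^2\text{ that is not in }A\times C\text{ belongs to }R .
\end{equation}
Put $\Phi=T\cap(A\times C)$ and $N=R\cap\Phi$.

If $t$ is a binary term and $t(x,z)\notin A\cup C$, then $t(m^-,m)$ and $t(m,m^+)$ lie in $R$ by \eqref{minimal}. Then $m=t(m,m)\in R$ by \eqref{M}, which is false. It follows that $A\cup C$ is a subalgebra. Its quotient by $\sim$ is a two-element algebra $\{0<1\}$ with monotone operations, where $0$ stands for $A$ and $1$ for $C$.

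Apply Lemma \ref{weak} to this quotient, obtaining a term $d(x_1,\dots,x_r,y)$. By monotonicity, the binary term
\[
h(u,v)=d(u,\dots,u,v)
\]
induces the first projection on $\{0,1\}$. Also, there is $\bar e\in\{0,1\}^r$ with $d(\bar e,0)=0$ and $d(\bar e,1)=1$. We establish four facts.

(i) \emph{Let $P$ and the entries of $\bar Q$ lie in $R^*\cap T\cap(A\cup C)^2$. If $t(P^-,\bar Q)\in N$ or $t(P^+,\bar Q)\in N$, then $t(P,\bar Q)\in N$.}

In the first case the pair $t(P,\bar Q^+)$ has its first entry in $C$. So it lies in $T\cap C^2\subseteq R$, and \eqref{M} applies. The second case is symmetric.

(ii) \emph{If $P\in\Phi$ and $n\in N$, then $h(P,n)\in N$.}

Put $P_i=P^-$ if $e_i=0$ and $P_i=P^+$ if $e_i=1$. The pair $d(P_1,\dots,P_r,n)$ lies in $R$ and in $A\times C$. By (i), we may replace the $P_i$ by $P$, one at a time.

(iii) \emph{If $P\in\Phi\setminus N$ and $c\in A\cup C$, then $h(P,(c,c))\in\Phi\setminus N$.}

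This pair lies in $\Phi$. By Lemma \ref{classes}, $(c,c)$ is $\equiv$-related to $P^-$ or to $P^+$. If the pair were in $N$, then $h(P,P^-)$ or $h(P,P^+)$ would be in $N$. By (i), we would get $P=h(P,P)\in N$.

(iv) \emph{$N$ is not empty.}

Take a path $x=x_0\mathrel R x_1\mathrel R\cdots\mathrel R x_k=z$; it lies in $J$. Put $w_i=x$ if $e_i=0$ and $w_i=z$ if $e_i=1$, and let $\bar Q$ be the tuple of pairs $(x,w_i)\in T$. Define $a_j=h(x,x_j)$ and $b_j=d(\bar w,x_j)$. Since $x\le a_j\le h(x,z)$, all $a_j$ lie in $A$. As $b_0\in A$ and $b_k\in C$, there is $j$ with $b_j\notin C$ and $b_{j+1}\in C$. By \eqref{minimal}, the pair $d(\bar Q,(x_j,x_j))=(a_j,b_j)$ lies in $R$. By \eqref{expand}, so does $d(\bar Q,(x_j,x_{j+1}))=(a_j,b_{j+1})$, and this pair is in $A\times C$.

We now reach a contradiction. Choose $(a,c)\in N$, and put
\[
u_0=h(x,a),\qquad v=h(z,c),\qquad z_0=h(z,a).
\]
Then $(u_0,v)\in N$ by (ii), and $(u_0,z_0)\in\Phi\setminus N$ by (iii). Define $u_{i+1}=h(u_i,v)$ and $z_{i+1}=h(z_i,v)$. For all $i$, we have $(u_i,v)\in N$ by compatibility, and $(u_i,z_i)\in\Phi\setminus N$ by (iii). Since
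\[
(u_i,z_{j+1})=h\big((u_i,z_j),(u_i,v)\big),
\]
fact (ii) shows by induction on $j$ that $(u_i,z_j)\in N$ for all $j>i$. But $X$ is finite, so $z_i=z_j$ for some $i<j$.
\end{proof}

\begin{theorem}\label{descent}
For a locally finite variety $\V$, the following conditions are equivalent:
\begin{enumerate}
\item $\V$ satisfies a nontrivial congruence identity;
\item every descent morphism in $\Pre(\V)$ is effective;
\item every morphism in $\Pre(\V)$ that is surjective on comparable pairs is an effective descent morphism.
\end{enumerate}
The implications $(b)\Rightarrow(c)\Rightarrow(a)$ hold in every variety, and $(b)$ holds in every congruence modular variety.
\end{theorem}

\begin{proof}
A morphism as in (c) satisfies (D1), so $(b)\Rightarrow(c)$. Proposition \ref{necessity} gives $(c)\Rightarrow(a)$.

To prove (b), let $R$ be closed in $T$ on an algebra $X\in\V$. Let $x=x_0\mathrel R\cdots\mathrel Rx_k=z$ with $(x,z)\in T$. We have to show that $(x,z)\in R$.

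If $\V$ is locally finite and satisfies (a), the $x_j$ generate a finite subalgebra. Equipped with its idempotent term operations, it generates a Hobby--McKenzie variety, and Proposition \ref{finite} applies.

If $\V$ is congruence modular, we use a theorem of Lipparini \cite[Theorem 1.1]{L}, which rests on \cite{KKMM}. It states that $\eta\cap Z^*\subseteq(\eta\cap Z)^*$ for every congruence $\eta$ and every reflexive compatible relation $Z$. On the algebra $T$, put $\gamma={\sqsubseteq}\cap\eta_1$, and let $P\mathrel ZP''$ mean that $P\mathrel\gamma P'\mathrel{\eta_2}P''$ for some $P'$. Since $\eta_1\cap\eta_2=\Delta$, we have $\eta_1\cap Z=\gamma$. By \eqref{expand}, $(x_j,x_j)\mathrel Z(x_{j+1},x_{j+1})$, and clearly $(z,z)\mathrel Z(x,z)$. So $(x,x)$ and $(x,z)$ are related by $\eta_1\cap Z^*\subseteq\gamma$, whence $(x,z)\in R$.
\end{proof}

\begin{example}\label{exotic}
Let $B$ be the chain $0<1<2$, with the operations $\min$, $\max$ and $\mu(a,b)=\lfloor(a+b)/2\rfloor$. It generates a locally finite congruence distributive variety. The set
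\[
E=\{(a,a')\in B^2\mid a'\le a\le a'+1\}
\]
is a subalgebra of $B^2$. Order it by $(a,a')\le(b,b')$ if $a\le b$ and $a'=b'$, and let $p\colon E\to B$ be the first projection. The only comparable pair that is not liftable is $(0,2)$. If $u\le v$ lies over this pair in some preorder over $B$, then $u\le\mu(u,v)\le v$ lies over $0\le1\le2$. Thus (D1) holds, and $p$ is an effective descent morphism by Theorem \ref{descent}.
\end{example}

\section{Coverings and the unary type.}

Call a morphism \emph{light} if it is injective on each $\sim$-class; equivalently, its fibres are partial orders. Let $p\colon E\to B$ be surjective. The pullback of $f\colon A\to B$ along $p$ is a trivial covering if and only if
\begin{equation}\label{split}
\begin{gathered}
f\text{ is light and, whenever }(f(a),b)\in p({\sim}),\\
\text{there is }a'\sim a\text{ with }f(a')=b .
\end{gathered}
\end{equation}
Here $p({\sim})$ is the image of the relation $\sim$ of $E$. It is reflexive, symmetric and compatible, so its transitive closure is a congruence.

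An \emph{ordered cover} of $B$ is an effective descent morphism $E\to B$ in which $E$ is a partial order. In this section congruences are regarded as preorders.

\begin{lemma}\label{covers}
For congruences $\alpha\le\beta$ of an algebra $A\in\V$, the following conditions are equivalent:
\begin{enumerate}
\item the morphism $(A,\alpha)\to(A,\beta)$ given by the identity of $A$ is a covering;
\item there is an effective descent morphism $p\colon E\to(A,\beta)$ with $p({\sim})\subseteq\alpha$;
\item $(A/\alpha,\beta/\alpha)$ has an ordered cover.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence of (a) and (b) follows from \eqref{split}. The projection $q\colon(A,\beta)\to(A/\alpha,\beta/\alpha)$ lifts all chains, so it is an effective descent morphism. Given (b), the effective descent morphism $qp$ factors through the partial order $E/{\sim}$. The induced morphism has the same liftable triples, so it is an ordered cover. Given (c), the pullback of an ordered cover along $q$ satisfies (b).
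\end{proof}

The existence of an ordered cover imposes a strong condition on polynomials. Polynomials that differ only in their parameters are called twins; their role in the structure of finite algebras is studied in \cite{KK1}.

\begin{lemma}\label{twins}
Let $\V$ be locally finite, let $\beta$ be a congruence of a finite algebra $B\in\V$, and assume that $(B,\beta)$ has an ordered cover. Let $k(x,\bar y)$ be a polynomial with values in a subset $U\subseteq B$. If $k(-,\bar a)$ permutes $U$ and $\bar b$ is $\beta$-related to $\bar a$, then $k(-,\bar b)=k(-,\bar a)$ on $U$.
\end{lemma}

\begin{proof}
Let $p\colon E\to(B,\beta)$ be an ordered cover. Replacing $E$ by the subalgebra generated by one lifting of each liftable triple, we may assume that $E$ is finite. We may also assume that there is a single parameter $y$, since the parameters can be changed one at a time.

Let $\pi$ be the permutation of $U$ induced by $k(-,a)$, and put
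\[
D=\{b\mid b\mathrel\beta a\text{ and }k(-,b)=\pi\text{ on }U\}.
\]
By Lemma \ref{convex}, it suffices to show that $D$ is $p$-convex. So let $e_0\le e_1\le e_2$ lie over $(b_0,b_1,b_2)$, with $b_0,b_2\in D$. Lift $k$ to a polynomial $\tilde k$ of $E$, and put $k_i=\tilde k(-,e_i)$. These are monotone maps $E\to E$ with $k_0\le k_1\le k_2$.

Choose $m\ge1$ such that $\epsilon=k_0^m$ is idempotent and $\pi^m$ is the identity. Put $g_i=\epsilon\, k_i\,k_0^{m-1}$. Then $\epsilon=g_0\le g_1\le g_2$, and both $\epsilon$ and $g_2$ preserve the fibre over each $u\in U$.

Fix $u\in U$, and choose $w\in\epsilon(E)$ over $u$. Since $w=g_0(w)\le g_2(w)$, the sequence $g_2^j(w)$ is increasing. It therefore reaches a fixed point $w'$ of $g_2$, which lies in $\epsilon(E)$ and over $u$. Now
\[
w'=g_0(w')\le g_1(w')\le g_2(w')=w' ,
\]
so $g_1(w')=w'$. Applying $p$, we obtain $k(\pi^{m-1}(u),b_1)=u$ for all $u\in U$. This says that $b_1\in D$.
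\end{proof}

We now recall what we need from tame congruence theory. Let $\beta$ be a minimal nonzero congruence of a finite algebra $A$, and let $U$ be a $(\Delta,\beta)$-minimal set. The following statements are in \cite[Theorems 2.8, 2.13 and 5.6]{HM}.
\begin{itemize}
\item[(T1)] A unary polynomial with values in $U$ either permutes $U$ or is constant on every class of $\beta|_U$.
\item[(T2)] Any two distinct $\beta$-related elements are separated by a unary polynomial with values in $U$.
\item[(T3)] Each $\beta$-class is connected by \emph{links}, that is, by pairs $(r(u),r(v))$ with $r$ a unary polynomial and $(u,v)\in\beta|_U$.
\item[(T4)] If $\Delta\prec\beta$ has type $\ty1$, then $\beta$ is strongly abelian. This means that $f(a,\bar c)=f(b,\bar d)$ implies $f(a,\bar e)=f(b,\bar e)$, whenever $f$ is a polynomial, $a\mathrel\beta b$ and $\bar c\mathrel\beta\bar d\mathrel\beta\bar e$.
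\end{itemize}
We also need one fact about the other types.
\begin{itemize}
\item[(T5)] If the type is not $\ty1$, there are a binary polynomial $k$ with values in $U$ and elements $a\mathrel\beta b$ such that $k(-,a)$ is the identity on $U$ and $k(-,b)$ is not.
\end{itemize}
For the types $\ty3,\ty4,\ty5$, take the pseudo-meet operation with $a=1$ and $b=0$ \cite[Lemma 4.15]{HM}. For type $\ty2$, take $k(x,y)=d(x,a,y)$, where $d$ is the pseudo-Mal'tsev operation and $a\neq b$ lie in one trace \cite[Lemma 4.20]{HM}.

The next lemma is part of the proof of \cite[Theorem 5.6]{HM}; we recall the argument.

\begin{lemma}\label{unary}
Assume that $\Delta\prec\beta$ has type $\ty1$. If $f$ is a polynomial with values in $U$ and $C_1,\dots,C_n$ are $\beta$-classes, then $f$ depends on at most one variable on $C_1\times\dots\times C_n$.
\end{lemma}

\begin{proof}
By (T4), whether two values of one variable give the same result does not depend on the other variables. So, if the lemma fails, we may assume that $n=2$ and that $f$ depends on both variables. Let $N$ be the class of $\beta|_U$ that contains $f(C_1\times C_2)$, and fix $c_i\in C_i$.

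By (T3), there are unary polynomials $r_i$ and classes $N_i$ of $\beta|_U$, with $r_i(N_i)\subseteq C_i$, such that $f(r_1(-),c_2)$ is not constant on $N_1$ and $f(c_1,r_2(-))$ is not constant on $N_2$. By (T1), these maps send $N_1$ and $N_2$ bijectively onto $N$. By (T4), the map $f(r_1(-),r_2(-))$ is then injective on $N_1\times N_2$. So $|N|^2\le|N|$, although $|N|\ge2$.
\end{proof}

\begin{theorem}\label{prime}
Let $\V$ be locally finite, and let $\alpha\prec\beta$ be a prime quotient of a finite algebra $A\in\V$. Then $(A,\alpha)\to(A,\beta)$ is a covering if and only if this quotient has type $\ty1$.
\end{theorem}

\begin{proof}
By Lemma \ref{covers}, we may assume that $\alpha=\Delta$. If $(A,\beta)$ has an ordered cover, then the type is $\ty1$, by Lemma \ref{twins} and (T5).

Conversely, suppose that the type is $\ty1$, and let $p\colon\Fr(G)\to(A,\beta)$ be the free cover. We show that $p({\sim})=\Delta$. Let $C_g$ be the $\beta$-class of $p(g)$, so that $C_g=C_{g'}$ when $g<g'$. Fix a unary polynomial $f$ with values in $U$. Each $\tau\in\Fr(G)$ induces a term function, and composing it with $f$ gives a map
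\[
\phi_\tau\colon\prod_{g\in G}C_g\to U .
\]

Consider an elementary step from $\tau=k(g,\bar g)$ to $\tau'=k(g',\bar g)$, and apply Lemma \ref{unary} to $f\circ k$. If this polynomial does not depend on its first variable, then $\phi_\tau=\phi_{\tau'}$. Otherwise $\phi_\tau$ depends exactly on the variable $g$, and $\phi_{\tau'}$ depends exactly on the variable $g'>g$. The second case cannot occur in a cycle of elementary steps. So $\tau\sim\tau'$ implies $\phi_\tau=\phi_{\tau'}$, and in particular $f(p\tau)=f(p\tau')$. Since $f$ was arbitrary, (T2) gives $p\tau=p\tau'$.
\end{proof}

\begin{corollary}
Let $\alpha\le\beta$ be congruences of a finite algebra $A$ in a locally finite variety. Then $\beta$ is strongly solvable over $\alpha$ if and only if there are congruences $\alpha=\alpha_0\le\dots\le\alpha_n=\beta$ such that each $(A,\alpha_i)\to(A,\alpha_{i+1})$ is a covering.
\end{corollary}

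\begin{proof}
Strong solvability means that $\alpha$ and $\beta$ are joined by a chain of prime quotients of type $\ty1$. By Theorem \ref{prime}, such a chain consists of coverings. Conversely, condition (b) of Lemma \ref{covers} passes, by pullback, from $\alpha_i\le\alpha_{i+1}$ to every prime quotient in this interval.
\end{proof}

\begin{theorem}\label{taylor}
For a locally finite variety $\V$, the following conditions are equivalent:
\begin{enumerate}
\item $\V$ is a Taylor variety;
\item every covering in $\Pre(\V)$ is trivial.
\end{enumerate}
The implication $(b)\Rightarrow(a)$ holds in every variety.
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$. Let the pullback of $f\colon A\to B$ along the effective descent morphism $p$ be a trivial covering, and put $\kappa=p({\sim})^*$. This congruence is contained in the relation $\sim$ of $B$. By \eqref{split}, it suffices to show that the two are equal.

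Suppose that $a\sim b$ and $(a,b)\notin\kappa$. Let $B_0$ be the finite subalgebra generated by $a$ and $b$, and let $\beta$ be the restriction of $\sim$ to $B_0$. Choose a congruence $\alpha\prec\beta$ containing $\kappa|_{B_0}$. The pullback $p_0$ of $p$ along $(B_0,\beta)\to B$ satisfies $p_0({\sim})\subseteq\alpha$. By Lemma \ref{covers} and Theorem \ref{prime}, the quotient $\alpha\prec\beta$ has type $\ty1$. This contradicts (a).

$(b)\Rightarrow(a)$. Suppose that $s$ is a support function with singleton values. Let $p\colon\Fr(G)\to(\Fr(x,y),\theta)$ be the free cover, and put $\kappa=p({\sim})^*$. By Lemma \ref{tracking}(b), an elementary step over $I$ either leaves the singleton $\sigma(\tau)$ unchanged or strictly increases its index in $G$. So $\sigma$ is constant on the $\sim$-classes over $I$, and $s$ is constant on the $\kappa$-classes in $I$. Hence $(x,y)\notin\kappa$. By Lemma \ref{covers}, the morphism $(\Fr(x,y),\kappa)\to(\Fr(x,y),\theta)$ is a covering, and it is not trivial.
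\end{proof}

\section{The monotone-light factorization system.}

Let $\mathcal E$ be the class of morphisms inverted by the reflector $F$. By \cite[Section 1]{FFG}, these are the fully faithful morphisms whose image meets every $\sim$-class. Let $\mathcal E'$ be the class of morphisms all of whose pullbacks lie in $\mathcal E$, and let $\mathcal M^*$ be the class of coverings. The reflection induces a \emph{monotone-light factorization system} when $(\mathcal E',\mathcal M^*)$ is a factorization system \cite{CJKP}. The first step is the same as for sets in \cite{FFG}.

\begin{lemma}\label{light}
In any variety, $(\mathcal E',\mathcal M^*)$ is a factorization system if and only if every light morphism is a covering.
\end{lemma}

\begin{proof}
Surjective fully faithful morphisms lie in $\mathcal E$ and are stable under pullback. Conversely, a morphism in $\mathcal E'$ with codomain $B$ is surjective, as one sees by pulling it back along $(B,\Delta)\to B$. So $\mathcal E'$ consists of the surjective fully faithful morphisms.

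Any $f\colon A\to B$ factors through the quotient of $A$ by ${\sim}\cap\ker f$, as a morphism in $\mathcal E'$ followed by a light one. Consider a commutative square $mu=ve$ with $e\in\mathcal E'$ and $m$ light. Each fibre of $e$ lies in a $\sim$-class, so $u$ is constant on it. This gives a unique diagonal, which is monotone because $e$ is fully faithful.

Thus $\mathcal E'$ and the light morphisms form a factorization system. The right class of a factorization system is determined by its left class, and coverings are light by \eqref{split}. The lemma follows.
\end{proof}

The main difficulty is that an ordered cover might fail to lift chains, as in Example \ref{exotic}. The next two propositions exclude this. In both of them we assume that \emph{$\V$ is locally finite and every light morphism is a covering}. By Lemma \ref{covers}, every $(B,\nabla)$ then has an ordered cover. By Theorem \ref{prime}, all prime quotients of finite algebras in $\V$ have type $\ty1$.

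\begin{proposition}\label{arity}
On a finite algebra $B\in\V$, every idempotent term depends on at most $|B|^2$ variables.
\end{proposition}

\begin{proof}
Let $t$ be an $n$-ary idempotent term. For an $n\times n$ matrix $(z_{kl})$, put
\[
g(z)=t\big(t(z_{11},\dots,z_{1n}),\dots,t(z_{n1},\dots,z_{nn})\big).
\]
We first prove that
\begin{equation}\label{diagonal}
g(z)=x\quad\text{whenever}\quad z_{11}=\dots=z_{nn}=x .
\end{equation}
Suppose that such a matrix gives $g(z)=u\ne x$. Passing to a quotient of $B$, we may assume that the congruence $\beta$ generated by $(x,u)$ is minimal. Let $U$ be a minimal set for $\beta$, and let $C$ be the $\beta$-class of $x$. By (T2), there is a unary polynomial $f$ with values in $U$ and $f(x)\ne f(u)$.

By Lemma \ref{unary} and idempotence, there is a position $(i,j)$ such that $fg(w)=f(w_{ij})$ for all matrices $w$ over $C$. Taking $w_{kl}=c_k$ gives $ft(\bar c)=f(c_i)$, and taking $w_{kl}=c_l$ gives $ft(\bar c)=f(c_j)$. Since $f$ is not constant on $C$, we have $i=j$.

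Write $\psi(y,\bar b)$ for the value of $fg$ with $y$ in position $(i,i)$ and $\bar b$ in the other positions. Thus $\psi(-,\bar b)=f$ on $C$ when $\bar b$ lies in $C$. We show that this holds for arbitrary $\bar b$.

Consider a link $(r(v),r(v'))$ in $C$. If $\psi(r(-),\bar b')$ permutes $U$ for some $\bar b'$, then its restriction to $U$ is independent of $\bar b'$, by Lemma \ref{twins} for $\nabla$. In that case $\psi(-,\bar b)$ and $f$ agree at both ends of the link. Otherwise, by (T1), both maps are constant on the link. In either case, agreement at one end implies agreement at the other. The first case occurs at least once, because $f$ is not constant on $C$. By (T3), the two maps agree on $C$.

In particular $f(u)=fg(z)=f(x)$, a contradiction. This proves \eqref{diagonal}.

Next we show that each fibre $t^{-1}(x)$ is a product of $n$ subsets of $B$. Suppose that $c$ is the $i$-th entry of a tuple in this fibre. Apply \eqref{diagonal} to the matrix having that tuple as its $i$-th row and $c$ everywhere else. This gives $t(c,\dots,c,x,c,\dots,c)=c$, with $x$ in place $i$. Now choose such an element $c_i$ for each $i$, and apply \eqref{diagonal} to the matrix with rows $(c_i,\dots,c_i,x,c_i,\dots,c_i)$. We obtain $t(c_1,\dots,c_n)=x$, as claimed.

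We conclude by a counting argument for operations with such rectangular fibres (compare \cite{KK1}). Two distinct fibres are disjoint products, so their projections to some coordinate are disjoint. Choose one such coordinate for each pair of fibres. Two tuples that agree in all the chosen coordinates lie in the same fibre.
\end{proof}

The use of a term with the largest number of essential variables in the next proof goes back to Urbanik \cite{U}.

\begin{proposition}\label{lifting}
If $B\in\V$ is finite and $p\colon E\to(B,\nabla)$ is an effective descent morphism, then every triple in $B$ is liftable.
\end{proposition}

\begin{proof}
We may assume that $|B|\ge2$. By Proposition \ref{arity}, there is an idempotent term $\delta$ that depends in $B$ on the largest possible number $k$ of variables. We may take it to be $k$-ary.

Let $t(\bar y)$ be an idempotent term and let $j\le k$. The operation
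\[
\delta(w_1,\dots,w_{j-1},t(\bar y),w_{j+1},\dots,w_k)
\]
on $B$ depends on each $w_l$ with $l\ne j$, and on at least one variable in $\bar y$. By maximality, it depends on exactly one variable in $\bar y$, which we call $s_j(t)$. By idempotence, the operation is unchanged if $t(\bar y)$ is replaced by $s_j(t)$. It follows that $s_j$ commutes with substitutions of variables for variables, and that $B$ satisfies
\begin{equation}\label{recombine}
\delta(t_1,\dots,t_k)=\delta(s_1(t_1),\dots,s_k(t_k))
\end{equation}
for all idempotent terms $t_1,\dots,t_k$.

Let $a,b\in B$, and apply (D1) to the morphism $\Fr(x<y)\to(B,\nabla)$ that sends $x,y$ to $a,b$. We obtain a chain of binary terms from $x$ to $y$ in which consecutive terms have a liftable pair of values at $(a,b)$. These terms are idempotent, since the preorder of $\Fr(x)$ is discrete. For each $j$, there are consecutive terms $t,t'$ with $s_j(t)=x$ and $s_j(t')=y$. Apply $\delta$ to the $k$ liftable pairs so obtained. By \eqref{recombine} the result is $(a,b)$. Thus $S_1=B^2$.

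Now let $a,b,c\in B$, and let $f\colon\Fr(x,y,z)\to B$ send $x,y,z$ to $a,b,c$. Let $R_0$ be the reflexive compatible relation generated by $(x,y)$ and $(y,z)$. It consists of the pairs
\[
\big(t(x,y,x,y,z),\,t(y,z,x,y,z)\big).
\]
Define $R_i$ by \eqref{closure}. A term that is $R_i$-related to an idempotent term is idempotent. By (D2), the pair $(x,z)$ belongs to some $R_i$.

Fix $j$, and let $i$ be the least index such that $R_i$ contains a pair $(t,t'')$ of idempotent terms with $s_j(t)=x$ and $s_j(t'')=z$. The description of $R_0$ shows that $i>0$. So there is a term $t'$ with $t\mathrel{R_{i-1}}t'\mathrel{R_{i-1}}t''$ and $(ft,ft',ft'')\in S_2$. By the choice of $i$, we must have $s_j(t')=y$. Apply $\delta$ to the $k$ liftable triples so obtained. By \eqref{recombine} the result is $(a,b,c)$.
\end{proof}

\begin{theorem}\label{ML}
For a locally finite variety $\V$, the following conditions are equivalent:
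\begin{enumerate}
\item the reflection $\Pre(\V)\to\Par(\V)$ induces a monotone-light factorization system;
\item the coverings are exactly the morphisms with partially ordered fibres;
\item the free algebra $\Fr(G_\omega)$ on a countably infinite disjoint union $G_\omega$ of three-element chains is partially ordered.
\end{enumerate}
When they hold, every prime quotient of a finite algebra in $\V$ has type $\ty1$. The implications $(c)\Rightarrow(b)\Leftrightarrow(a)$ hold in every variety.
\end{theorem}

\begin{proof}
Lemma \ref{light} gives $(a)\Leftrightarrow(b)$, and the assertion on types follows from Theorem \ref{prime}.

A cycle of elementary steps involves only finitely many generators, and every nonempty finite union of three-element chains is a retract of $G_\omega$. So (c) is equivalent to the antisymmetry of $\Fr(G)$ for all finite disjoint unions $G$ of three-element chains, and also to its antisymmetry for arbitrary ones.

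$(c)\Rightarrow(b)$. Every free cover is now an ordered cover. By \eqref{split}, the pullback of a light morphism along it is a trivial covering.

$(b)\Rightarrow(c)$. Let $G$ be a finite disjoint union of three-element chains, and let $B$ be the finite algebra underlying $\Fr(G)$. Take an ordered cover $p\colon E\to(B,\nabla)$. By Proposition \ref{lifting}, each chain of $G$ lifts to $E$. These liftings define a morphism $\Fr(G)\to E$ whose composite with $p$ is the identity of $B$. So $\Fr(G)$ admits an injective monotone map to a partial order, and is itself a partial order.
\end{proof}

\begin{example}\label{examples}
Condition (c) holds for the actions of a monoid $M$, where $\Fr(G)=M\times G$, and for rectangular bands, where $\Fr(G)=G\times G$. It also holds for semigroups and for monoids, where words are ordered letter by letter.

Having only type $\ty1$ is not sufficient. Consider the semigroups in which all products of three elements are equal to one element $0$. This variety is locally finite and satisfies (c), since $\Fr(G)=G\sqcup G^2\sqcup\{0\}$. So it has only type $\ty1$, and so does its subvariety defined by $x^2=0$. In that subvariety (c) fails: for $g<g'$ we have $0=gg\le gg'\le g'g'=0$, while $gg'\ne0$.

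Finally, the variety generated by $(\mathbb R,(x+y)/2)$ is a Taylor variety, because it has a commutative idempotent operation. Its free algebras consist of dyadic convex combinations of the generators. Any strictly increasing map $G_\omega\to\mathbb R$ extends to a homomorphism that increases strictly along every elementary step joining distinct elements. So (c) holds, and all the morphisms $(B,\Delta)\to(B,\nabla)$ are coverings. Thus local finiteness cannot be removed from Theorem \ref{taylor}.
\end{example}

\begin{remark}
We do not know whether local finiteness can be removed from Theorem \ref{descent}. For arbitrary varieties, we have proved only that the effectiveness of all descent morphisms follows from congruence modularity and implies a nontrivial congruence identity.
\end{remark}

\end{document}
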